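\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\CAT}{\operatorname{CAT}(0)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\cD}{\overline{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{Shy couplings, contractions, and the man's shadow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bramson, Burdzy and Kendall proved that reflected Brownian motion has no shy co-adapted coupling in a bounded $\CAT$ domain satisfying uniform exterior sphere and interior cone conditions. We give a short proof. In the associated pursuit game, the Lion chases the image of the Man under a strict contraction close to the identity, and so closes the gap at a geometric rate. Two small-time Gaussian bounds, each concerning a single process, show that any coupling imitates this chase with positive probability. The proof covers all bounded Lipschitz domains that are $\CAT$ or star-shaped.

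\medskip\noindent
\emph{AMS classification:} 60J65.
\emph{Key words:} $\CAT$, co-adapted coupling, contraction, Lion and Man problem, reflected Brownian motion, shy coupling.
\end{abstract}

\section{Introduction.}

\subsection{Results and motivation.}

A coupling of random processes $X$ and $Y$ on a metric space is \emph{shy} if, for some $\eps>0$, there is a positive probability that $X_t$ and $Y_t$ are at least $\eps$ apart for all $t$. Reflected Brownian motion in a circular annulus, paired with its antipodal image, is an example. The notion is due to Benjamini, Burdzy and Chen (2007), who ruled out shy Markovian couplings of reflected Brownian motion in smooth, strictly convex, bounded planar domains. Kendall (2009) treated all bounded convex planar domains, and bounded convex domains of higher dimension with no line segment in the boundary. Bramson, Burdzy and Kendall (2013) replaced convexity by the $\CAT$ condition. They turned the coupling into Rado's game of Lion and Man and analysed the strategy in which the Lion always heads straight for the Man. Bramson, Burdzy and Kendall (2014) extended this method to a class of domains that includes star-shaped ones.

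We keep the game and change the strategy. Shrinking the domain slightly towards a base point gives a strict contraction $\phi$. When the Man is at $y$, call $\phi(y)$ his \emph{shadow}. The shadow is always near the Man, but it is slower than the Lion, and so it is easy to catch.

Section~\ref{sec:geometry} constructs the shadow. Section~\ref{sec:estimates} shows that, in a short time, the Brownian Lion is much more likely to run to a given target than the Brownian Man is to run a slightly greater distance. Section~\ref{sec:coupling} combines these facts, and Section~\ref{sec:complements} compares the argument with earlier ones and identifies the ideas it borrows.

Our aim is the following result. The terms are defined in Sections~\ref{sec:tools} and~\ref{sec:geometry}.

\begin{thm}[Bramson, Burdzy and Kendall (2013), Theorem 1]\label{thm:main}
Let $D\subset\mathbb{R}^d$, $d\ge2$, be a bounded domain that satisfies uniform exterior sphere and interior cone conditions and is $\CAT$ in its intrinsic metric. Then no co-adapted coupling of reflected Brownian motions in $D$ is shy.
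\end{thm}

It costs nothing to prove somewhat more. Write $\rho$ for the intrinsic metric.

\begin{thm}\label{thm:general}
Let $D\subset\mathbb{R}^d$ be a bounded Lipschitz domain that is $\CAT$ or star-shaped. For each $\eps>0$ there exist $T<\infty$ and $p>0$ such that every co-adapted coupling $(X,Y)$ of reflected Brownian motions in $D$ satisfies
\[
\PP\bigl[\rho(X_{jT},Y_{jT})>\eps\text{ for }j=1,\dots,k\bigr]\le(1-p)^k,\qquad k\ge1 .
\]
\end{thm}

\subsection{Basic facts about reflection and coupling.}\label{sec:tools}

Let $\ball(x,r)$ denote an open Euclidean ball and $|A|$ the Lebesgue measure of $A$. A domain is \emph{Lipschitz} if, near each boundary point and in suitable orthonormal coordinates, it is the region above the graph of a Lipschitz function.

The \emph{uniform interior cone condition} asks for a radius $\delta>0$ and an angle $\alpha>0$ with the following property. For each $x\in\partial D$ there is an open circular cone $C$ of half-angle $\alpha$ such that $(y+C)\cap\ball(x,\delta)\subset D$ for all $y\in D\cap\ball(x,\delta)$. Inside $\ball(x,\delta)$ the domain is then the union of these cones $y+C$. Such a union is the region above a Lipschitz graph, so $D$ is Lipschitz.

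The \emph{uniform exterior sphere condition} asks for $r>0$ such that, for each $x\in\partial D$, the set $\mathcal N_x$ of unit vectors $\nu$ with $\ball(x+r\nu,r)\cap D=\varnothing$ is nonempty and is unchanged when $r$ is decreased.

In a bounded Lipschitz domain, reflected Brownian motion is a continuous Markov process $X$ on $\cD$ that can be started from any point. We write $P_t$ for its transition kernel. We use three standard properties, for which see Bass and Hsu (1990, 1991).

\begin{itemize}
\item[(R1)] $P_t$ is the Neumann heat semigroup. Thus it is self-adjoint on $L^2(D)$, and for $g\in L^2(D)$ the $L^2$-valued map $t\mapsto h_t=P_tg$ is continuous for $t\ge0$ and differentiable for $t>0$. For $t>0$ we have $h_t\in H^1(D)$ and
\[
\int_D\psi\,\partial_th_t=-\frac12\int_D\langle\nabla\psi,\nabla h_t\rangle\qquad\text{for all }\psi\in H^1(D).
\]
\item[(R2)] For some $M<\infty$, every $P_1(x,\cdot)$ has a Lebesgue density bounded by $M$. By the Markov property, so does the law of $X_u$, for every $u\ge1$ and every initial distribution.
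\item[(R3)] $X_t=X_0+B_t-\int_0^t\nu(X_v)\dd L_v$. Here $B$ is a Brownian motion, $\nu$ is the outward unit normal, and $L$ is continuous and nondecreasing, with $\mathrm dL$ carried by the times at which $X$ is at a point of $\partial D$ having a tangent plane.
\end{itemize}

In the setting of Theorem~\ref{thm:main}, reflected Brownian motion is defined as the solution of $\mathrm dX=\mathrm dB-\nu\dd L$ with $\nu\in\mathcal N_X$, which exists and is pathwise unique by Saisho (1987). This is the same process. Indeed $\mathcal N_x=\{\nu(x)\}$ wherever $\partial D$ has a tangent plane, so the process in (R3) solves Saisho's equation. We make no other use of the exterior sphere condition.

A \emph{co-adapted coupling} is a pair $(X,Y)$ of reflected Brownian motions, with arbitrary and possibly random starting points, adapted to one filtration $(\FF_u)$ and satisfying
\begin{equation}\label{eq:coadapted}
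\PP[X_{u+t}\in A\mid\FF_u]=P_t(X_u,A),\qquad
\PP[Y_{u+t}\in A\mid\FF_u]=P_t(Y_u,A)
\end{equation}
for all $u,t\ge0$ and Borel $A$; see Kendall (2009). This includes any two solutions of Saisho's equation driven by Brownian motions of a common filtration. If $E\in\FF_u$ has positive probability, then by \eqref{eq:coadapted} the shifted pair $(X_{u+\cdot},Y_{u+\cdot})$ is again a co-adapted coupling under $\PP[\,\cdot\mid E]$.

\section{$\CAT$ geometry and the Man's shadow.}\label{sec:geometry}

From now on, $D$ is a bounded Lipschitz domain. The \emph{intrinsic distance} $\rho(x,y)$ between $x,y\in D$ is the infimum of the lengths of piecewise smooth paths in $D$ from $x$ to $y$. Thus $\rho(x,y)\ge|x-y|$, with equality if $D$ contains the segment from $x$ to $y$.

\begin{lem}\label{lem:metric}
The metric $\rho$ extends to a metric on $\cD$ that induces the Euclidean topology. In particular $(\cD,\rho)$ is compact, and its diameter $\Delta$ is finite.
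\end{lem}

\begin{proof}
Near a boundary point, $D$ is the region above a graph with some Lipschitz constant $\ell$. If $x,y\in D$ are close enough to this point, raise both by $(1+\ell)|x-y|$. The segment between the raised points lies in $D$, so $|x-y|\le\rho(x,y)\le(3+2\ell)|x-y|$. The two metrics are therefore comparable near every point of $\cD$, and $\rho$ extends by continuity.
\end{proof}

The domain is $\CAT$ if geodesic triangles in $(\cD,\rho)$ are thin: two points on the sides of such a triangle are never farther apart than the corresponding points of the Euclidean triangle with the same side lengths [Bridson and Haefliger (1999), Chapter II.1]. It is \emph{star-shaped} if some $o\in D$ is joined to every point of $D$ by a segment in $D$.

\begin{lem}\label{lem:shadow}
Suppose that $D$ is $\CAT$ or star-shaped, and let $0<s<1$. There is a map $\phi\colon\cD\to\cD$ such that, for all $y,y'\in\cD$,
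\begin{align}
\rho(\phi(y),\phi(y'))&\le s\,\rho(y,y'),\label{eq:contract}\\
\rho(y,\phi(y))&\le(1-s)\Delta.\label{eq:near}
\end{align}
\end{lem}

\begin{proof}
It suffices to define $\phi$ on $D$ and extend it by continuity. In the $\CAT$ case, fix $o\in D$ and let $\phi(y)$ be the point a fraction $s$ of the way along a geodesic from $o$ to $y$. In the Euclidean comparison triangle for $o,y,y'$, the points corresponding to $\phi(y)$ and $\phi(y')$ are exactly $s\rho(y,y')$ apart, by similarity. This gives \eqref{eq:contract}. In the star-shaped case, take $\phi(y)=o+s(y-o)$, which maps each path in $D$ to a path in $D$ that is $s$ times as long. In both cases $\rho(y,\phi(y))=(1-s)\rho(o,y)$.
\end{proof}

This solves the deterministic problem, in which Lion and Man have the same top speed. Suppose that the Lion is at distance $a$ from the shadow, and let him run to its present position. Meanwhile the Man covers a distance of at most $a$, so the shadow moves by at most $sa$. After $k$ such rounds the Lion is within $s^k\Delta$ of the shadow, and so within $(s^k+1-s)\Delta$ of the Man. It remains to play one round with Brownian motions.

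\section{Short runs of the Brownian Lion and Man.}\label{sec:estimates}

Each of the next two lemmas concerns a single reflected Brownian motion. The first bounds from below the probability that the Lion reaches a target.

\begin{lem}\label{lem:lion}
Let $K\subset D$ be compact and let $a,\eta>0$. There is $t_0>0$ such that
\[
\PP_x[\rho(X_t,z)<\eta]\ge\tfrac12\,e^{-a^2/(2t)}
\]
whenever $0<t\le t_0$, $x\in K$, $z\in\cD$ and $\rho(x,z)\le a$.
\end{lem}

\begin{proof}
The admissible pairs $(x,z)$ form a compact set, so it is enough to find $t_0$ for a neighbourhood of one such pair $(x_0,z_0)$. Follow a nearly shortest path from $x_0$ to a point of $D$ close to $z_0$, stopping early if its length reaches $a$. This gives $\gamma\colon[0,1]\to D$ with $\gamma(0)=x_0$, $|\gamma'|\le a$ and $\rho(\gamma(1),z_0)<\eta/2$. Choose $\delta\in(0,\eta/6)$ so that $\ball(\gamma(v),2\delta)\subset D$ for all $v$, and suppose that $\rho(x,x_0)<\delta$ and $\rho(z,z_0)<\delta$.

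Set $g(v)=\gamma(v/t)-x_0$ for $0\le v\le t$, and let $\|\cdot\|$ be the supremum norm on $[0,t]$. If $\|B-g\|<\delta$, then $x+B_v\in\ball(\gamma(v/t),2\delta)$ for all $v\le t$. Hence $X=x+B$ on $[0,t]$ by (R3), and $\rho(X_t,z)<2\delta+\eta/2+\delta<\eta$. With $I=\int_0^t\langle g',\mathrm dB\rangle$, the Cameron--Martin formula and the symmetry $B\mapsto-B$ give
\[
\PP[\|B-g\|<\delta]
=e^{-\frac12\int_0^t|g'|^2}\,\EE\bigl[\cosh I;\ \|B\|<\delta\bigr]
\ge e^{-a^2/(2t)}\,\PP[\|B\|<\delta].
\]
The last probability tends to $1$ as $t\to0$.
\end{proof}

The second lemma bounds from above the probability that the Man runs far. Its proof is the weighted $L^2$ argument of Gaffney (1959) and Davies (1992).

\begin{lem}\label{lem:man}
For each $\eta>0$ there is $C<\infty$ such that every reflected Brownian motion $Y$ in $D$ satisfies
\[
\PP[\rho(Y_u,Y_{u+t})\ge b+\eta]\le C\,e^{-b^2/(2t)}\qquad\text{for all }u\ge1\text{ and }b,t>0 .
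\]
\end{lem}

\begin{proof}
Partition $D$ into finitely many nonempty Borel sets of $\rho$-diameter at most $\eta$, and let $V$ be one of them. The function $f=\rho(\cdot,V)$ is bounded, and it is $1$-Lipschitz on each Euclidean ball in $D$, so $|\nabla f|\le1$ almost everywhere. For $\lambda>0$, put $h_t=P_t\mathbf 1_V$ and $F(t)=\int_De^{2\lambda f}h_t^2$. Using (R1) with $\psi=e^{2\lambda f}h_t$,
\[
F'(t)=-\int_De^{2\lambda f}\bigl(|\nabla h_t|^2+2\lambda h_t\langle\nabla f,\nabla h_t\rangle\bigr)
\le\lambda^2\int_De^{2\lambda f}h_t^2|\nabla f|^2\le\lambda^2F(t).
\]
Since $F(0)=|V|\le|D|$, it follows that $F(t)\le|D|e^{\lambda^2t}$. Let $W=\{y\in D:f(y)\ge b\}$. By (R2), self-adjointness and the Cauchy--Schwarz inequality,
\begin{align*}
\PP[Y_u\in V,\ \rho(Y_u,Y_{u+t})\ge b+\eta]
&\le M\int_VP_t\mathbf 1_W=M\int_Wh_t\\
&\le Me^{-\lambda b}\int_De^{\lambda f}h_t
\le M|D|\,e^{\lambda^2t/2-\lambda b}.
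\end{align*}
Take $\lambda=b/t$ and sum over $V$.
\end{proof}

\section{From deterministic pursuit to Brownian couplings.}\label{sec:coupling}

We now show that the Brownian Lion can catch the shadow, however the two processes are coupled.

\begin{prop}\label{prop:capture}
Suppose that $\phi\colon\cD\to\cD$ satisfies \eqref{eq:contract} with $0<s<1$. For each $\eps>0$ there exist $T\ge1$ and $p>0$ such that every co-adapted coupling satisfies $\PP[\rho(X_T,\phi(Y_T))\le\eps]\ge p$.
\end{prop}

\begin{proof}
Write $Z_u=\rho(X_u,\phi(Y_u))$. Call $a>0$ \emph{attainable} if there exist $u\ge1$ and $p>0$ such that $\PP[Z_u\le a]\ge p$ for every co-adapted coupling. Certainly $\Delta$ is attainable. It therefore suffices to show that if $a$ is attainable, then so is $\frac{1+s}{2}a$.

Let $u$ and $p$ correspond to $a$, and set $\eta=(1-s)a/6$. Choose a compact $K\subset D$ with $M|D\setminus K|\le p/2$. By (R2), the $\FF_u$-measurable event $\{Z_u\le a,\ X_u\in K\}$ has probability at least $p/2$. Condition on $\FF_u$ and, on this event, apply \eqref{eq:coadapted} and Lemma~\ref{lem:lion} with target $z=\phi(Y_u)$. For $t\le t_0$ we obtain
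\begin{equation}\label{eq:lion}
\PP[\rho(X_{u+t},\phi(Y_u))<\eta]\ge\tfrac p4\,e^{-a^2/(2t)}.
\end{equation}
On the other hand, Lemma~\ref{lem:man} with $b=a+\eta$ gives
\begin{equation}\label{eq:man}
\PP[\rho(Y_u,Y_{u+t})\ge a+2\eta]\le C\,e^{-(a+\eta)^2/(2t)}.
\end{equation}
Fix $t\le t_0$ so small that the right-hand side of \eqref{eq:lion} exceeds that of \eqref{eq:man}, and let $p'>0$ be the difference. Neither $t$ nor $p'$ depends on the coupling. With probability at least $p'$, the event in \eqref{eq:lion} occurs and the event in \eqref{eq:man} does not. In that case
\[
Z_{u+t}\le\rho(X_{u+t},\phi(Y_u))+s\,\rho(Y_u,Y_{u+t})
<\eta+s(a+2\eta)\le\tfrac{1+s}{2}\,a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:general}]
Take $\phi$ from Lemma~\ref{lem:shadow} with $(1-s)\Delta\le\eps/2$. By \eqref{eq:near} and Proposition~\ref{prop:capture}, applied with $\eps/2$, there are $T$ and $p>0$ such that
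\begin{equation}\label{eq:close}
\PP[\rho(X_T,Y_T)\le\eps]\ge p\qquad\text{for every co-adapted coupling.}
\end{equation}
Let $E_k\in\FF_{kT}$ be the event that $\rho(X_{jT},Y_{jT})>\eps$ for $j=1,\dots,k$. If $\PP[E_k]>0$, apply \eqref{eq:close} to $(X_{kT+\cdot},Y_{kT+\cdot})$ under $\PP[\,\cdot\mid E_k]$. This gives $\PP[E_{k+1}]\le(1-p)\PP[E_k]$, and Theorem~\ref{thm:general} follows.

Letting $k\to\infty$ and then $\eps\to0$, we see that $\inf_t\rho(X_t,Y_t)=0$ almost surely, and hence also $\inf_t|X_t-Y_t|=0$. A domain satisfying the uniform interior cone condition is Lipschitz, so this proves Theorem~\ref{thm:main}.
\end{proof}

\section{Complements and conclusions.}\label{sec:complements}

\subsection{Relation to earlier methods.}

The link between shyness and the Lion and Man problem in $\CAT$ domains is due to Bramson, Burdzy and Kendall (2013). Their proof establishes regularity of intrinsic geodesics, a Gauss lemma and well-posedness of the pursuit equation. It then bounds the capture time by total curvature estimates and Reshetnyak majorization. The passage to couplings uses a stochastic integral representation, a Girsanov transformation and two weak convergence arguments.

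None of these steps is needed above. The slack $1-s$ absorbs all errors, so the geometry reduces to one pair of similar triangles. The coupling is handled by the inequality $\PP[A\setminus A']\ge\PP[A]-\PP[A']$, so the joint dynamics of $X$ and $Y$ never have to be described. The imported facts (R1)--(R3) concern a single process, and they hold equally in the annulus, where shy couplings exist.

The ingredients have precedents. Benjamini, Burdzy and Chen (2007, Lemma 3.4 and Example 3.5) compared the small-time Gaussian tails of the two components to force an event under an arbitrary Markovian coupling on a graph. They also used pursuit ideas for convex planar domains. Lemmas~\ref{lem:lion} and~\ref{lem:man} are versions of the two halves of the small-time asymptotics of Varadhan (1967). Our strategy is a relative of the classical one in which the Lion keeps to the radius through the Man; see Littlewood (1986) and, for $\CAT$ spaces, Beveridge and Cai (2015). Shadows under $1$-Lipschitz maps are standard in games of cops and robbers [Aigner and Fromme (1984), Mohar (2022)]. Shrinking towards a base point to obtain a strict contraction is a familiar device of fixed point theory [Goebel and Kirk (1990)]. What appears to be new is the use of a strictly contracting shadow for couplings, and the resulting removal of the exterior sphere condition.

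\subsection{Scope of the argument.}

The shape of $D$ enters only through Lemma~\ref{lem:shadow}. Theorem~\ref{thm:general} therefore holds in every bounded Lipschitz domain for which the identity map of $(\cD,\rho)$ is a uniform limit of strict contractions. Strictness matters: Proposition~\ref{prop:capture} fails for $s=1$, as the identity map of the annulus shows.

The argument does not give useful values of $T$ and $p$. We do not claim that it covers every domain treated by Bramson, Burdzy and Kendall (2014), and it leaves open the conjecture of their 2013 paper that no bounded contractible domain supports a shy co-adapted coupling.

\section*{References.}
\small
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=1pt}
\item Aigner, M. and Fromme, M. (1984). A game of cops and robbers. \emph{Discrete Appl. Math.} \textbf{8} 1--12.
\item Bass, R. F. and Hsu, P. (1990). The semimartingale structure of reflecting Brownian motion. \emph{Proc. Amer. Math. Soc.} \textbf{108} 1007--1010.
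\item Bass, R. F. and Hsu, P. (1991). Some potential theory for reflecting Brownian motion in H\"older and Lipschitz domains. \emph{Ann. Probab.} \textbf{19} 486--508.
\item Benjamini, I., Burdzy, K. and Chen, Z.-Q. (2007). Shy couplings. \emph{Probab. Theory Related Fields} \textbf{137} 345--377.
\item Beveridge, A. and Cai, Y. (2015). Two-dimensional pursuit-evasion in a compact domain with piecewise analytic boundary. arXiv:1505.00297.
\item Bramson, M., Burdzy, K. and Kendall, W. (2013). Shy couplings, $\CAT$ spaces, and the lion and man. \emph{Ann. Probab.} \textbf{41} 744--784.
\item Bramson, M., Burdzy, K. and Kendall, W. (2014). Rubber bands, pursuit games and shy couplings. \emph{Proc. Lond. Math. Soc.} \textbf{109} 121--160.
\item Bridson, M. R. and Haefliger, A. (1999). \emph{Metric Spaces of Non-Positive Curvature}. Springer, Berlin.
\item Davies, E. B. (1992). Heat kernel bounds, conservation of probability and the Feller property. \emph{J. Anal. Math.} \textbf{58} 99--119.
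\item Gaffney, M. P. (1959). The conservation property of the heat equation on Riemannian manifolds. \emph{Comm. Pure Appl. Math.} \textbf{12} 1--11.
\item Goebel, K. and Kirk, W. A. (1990). \emph{Topics in Metric Fixed Point Theory}. Cambridge Univ. Press.
\item Kendall, W. S. (2009). Brownian couplings, convexity, and shy-ness. \emph{Electron. Commun. Probab.} \textbf{14} 66--80.
\item Littlewood, J. E. (1986). \emph{Littlewood's Miscellany} (B. Bollob\'as, ed.). Cambridge Univ. Press.
\item Mohar, B. (2022). The game of Cops and Robber on geodesic spaces. arXiv:2205.11633.
\item Saisho, Y. (1987). Stochastic differential equations for multi-dimensional domain with reflecting boundary. \emph{Probab. Theory Related Fields} \textbf{74} 455--477.
\item Varadhan, S. R. S. (1967). On the behavior of the fundamental solution of the heat equation with variable coefficients. \emph{Comm. Pure Appl. Math.} \textbf{20} 431--455.
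\end{list}

\end{document}
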